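\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Fair and Lexicographically Group Strategyproof Random Assignment\\ on the Full Preference Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random assignment when agents may be indifferent between objects and supply is subject to polymatroid constraints. In this setting, efficiency and fairness are known to conflict with even weak incentive requirements. We show that an arbitrarily small reserve of supply removes the conflict for lexicographic comparisons. For every $\eps>0$, our \emph{Early Claim Rule} is symmetric, lexicographically envy-free among agents of the same type, and lexicographically group strategyproof, hence weakly strategyproof. Its outcome is exactly efficient once each supply bound is lowered by at most an $\eps$ fraction. The reserve is necessary: with two agents and three objects of fractional capacity, no ordinally efficient mechanism that treats equals equally is weakly strategyproof. In the unconstrained model, we dispense with the reserve for agents with at most three indifference classes.
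\end{abstract}

\section{Introduction}

A mechanism that assigns indivisible objects without money should be efficient, should treat agents fairly, and should give them no reason to lie. When preferences are strict and only capacities restrict the assignment, the \emph{Probabilistic Serial} mechanism of \citet{BM01} comes close. It is ordinally efficient and envy-free. It is also \emph{weakly strategyproof}: no misreport yields a stochastically dominating lottery. In fact, no misreport helps an agent who compares lotteries lexicographically \citep{SV15}.

Applications often involve ties in preferences and quotas on supply. \citet{KS06} extended the serial mechanism to ties, \citet{BCKM13} extended it to quotas, and the \emph{Constrained Serial Rule} of \citet{Shende20} handles ties together with arbitrary linear constraints. These mechanisms retain efficiency and a form of envy-freeness, but the incentive guarantee does not survive in this generality.

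Several theorems suggest that this loss cannot be repaired. With ties, ordinal efficiency and envy-freeness rule out weak strategyproofness \citep{KS06}. Efficiency, envy-freeness and strategyproofness remain incompatible when all three are understood lexicographically \citep{SS14}. With multi-unit demand, no anonymous and neutral mechanism is ordinally efficient and weakly strategyproof \citep{AK17}. For coalitions, the conflict arises already with strict preferences and unit demand \citep{AK17,Zhang19}. Whether any anonymous, ordinally efficient and weakly strategyproof mechanism exists for the unconstrained model with ties has been open since the work of Katta and Sethuraman \citep[see][]{ALR17}.

This paper asks how much efficiency must be given up to restore incentives on the full preference domain.

\subsection{Our Contributions}

Our main result is that any positive amount suffices. Fix polymatroid constraints on agent--object pairs, arbitrary demands, and $\eps>0$. The \emph{Early Claim Rule} is symmetric and has the following properties on the full preference domain.
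\begin{itemize}
\item Its outcome is exactly efficient for constraints obtained by lowering each supply bound by at most an $\eps$ fraction (Theorem~\ref{thm:eff}).
\item No agent gains lexicographically by misreporting, and no coalition of any size can make all its members gain (Theorem~\ref{thm:sp}).
\item No agent lexicographically envies an agent of the same type (Theorem~\ref{thm:ef}).
\end{itemize}
Thus the impossibility theorems of \citet{SS14}, and those of \citet{AK17} on weak and weak group strategyproofness, disappear under an arbitrarily small relaxation of efficiency. The guarantee for coalitions is one that the probabilistic serial mechanism lacks even on strict preferences. No assumption on market size is needed. For nested quotas, the running time is polynomial in the input size and in $\log(1/\eps)$.

The theorem is sharp in $\eps$. At $\eps=0$, equal treatment of equals alone is incompatible with ordinal efficiency and weak strategyproofness (Theorem~\ref{thm:imp}). The proof also covers multi-unit demand. It shows that, once ties are allowed, the individual impossibility of \citet{AK17} does not need neutrality, a question raised by \citet{Aziz14}.

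For the unconstrained model we give two further results. Theorem~\ref{thm:classic} treats the case where nobody may be left unassigned. Theorem~\ref{thm:three} gives a symmetric, exactly efficient mechanism that is lexicographically strategyproof for agents with at most three indifference classes. This answers the question of \citet{ALR17} on the trichotomous domain.

We do not settle that question for exact efficiency with arbitrarily many classes. Our incentive guarantees are also lexicographic, so an expected utility maximizer may still profit from giving up a little of one class for a lot of the next.

\subsection{Other Related Work}

\citet{SV15} prove lexicographic strategyproofness of the serial mechanism for strict preferences when every supply is at least as large as every demand. They need correspondingly larger supplies for coalitions. \citet{FSZ18} study the serial mechanism under submodular constraints, and \citet{Nguyen26} determines how thick a polymatroid market must be for it to be truthful under given strict utilities. \citet{Budish11} obtains approximate incentives in large markets with approximate market clearing. Full strategyproofness cannot be bought as cheaply as our guarantee: together with equal treatment of equals it forces waste \citep{Martini16}, and the waste is bounded below by a constant under ex post efficiency \citep{BE26}.

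Our mechanism draws on several known ideas. Serving agents class by class is the principle of immediate acceptance mechanisms, whose fractional versions were studied for strict preferences by \citet{CHJ21} and \citet{Guo23}. Each round generalizes the uniform rule of \citet{Sprumont91}. Using small probabilities to make incentives strict comes from virtual implementation \citep{AS91}, and our bonus is a proper scoring rule. Lemma~\ref{lem:supply} is a version of the law of aggregate demand \citep{HM05}, and \citet{Nguyen26} uses a related property of polymatroids. The main new ingredient is Lemma~\ref{lem:key}, which bounds what a deviating coalition can obtain from its best available objects in the current round and all later rounds together.

\section{Model and Preliminaries}

There is a set $N$ of $n$ agents and a set $O$ of $m$ objects, including a null object $\emptyset$. Agent $i$ has a demand $d_i>0$ and a complete and transitive preference $\succeq_i$ on $O$. Let $E=N\times O$. For $v\in\mathbb R^E$ and $S\subseteq E$, write $v(S)=\sum_{e\in S}v_e$, and let $v_i$ be the row of agent $i$. We apply $\succeq_i$ to her pairs $(i,o)$ in the obvious way.

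Supply is described by a monotone submodular function $\rho:2^E\to\mathbb R_+$ that vanishes on the empty set. Its \emph{polymatroid} is
\[
P=\{v\in\mathbb R_+^E : v(S)\le\rho(S)\text{ for all }S\subseteq E\}.
\]
The only restriction on the null object is a capacity larger than $2\sum_i d_i$. An \emph{assignment} is a vector $x\ge0$ with $x_i(O)=d_i$ for all $i$. It is \emph{feasible} if $x\in P$. A \emph{mechanism} maps preference profiles to feasible assignments. It is \emph{symmetric} if it commutes with every relabeling of agents and non-null objects that preserves demands and constraints. In the unconstrained model this is anonymity and neutrality.

Let $C_1,C_2,\dots$ be the indifference classes of agent $i$, from best to worst. She \emph{lexicographically prefers} $x_i$ to $x'_i$ if $x_i(C_k)>x'_i(C_k)$ at the first $k$ where these totals differ. Strict stochastic dominance implies lexicographic preference.

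\begin{definition}[Efficiency]
An assignment is \emph{efficient} within a set of assignments if no member of the set is lexicographically at least as good for all agents and better for one. It is \emph{$\eps$-efficient} if, for some bounds $\rho'(S)\in[(1-\eps)\rho(S),\rho(S)]$, it satisfies these bounds and is efficient among the assignments that do.
\end{definition}

\begin{definition}[Strategyproofness]
A mechanism is \emph{lexicographically group strategyproof} if no nonempty coalition has a joint misreport whose outcome every member lexicographically prefers to the truthful outcome. It is \emph{lexicographically strategyproof} if this holds for coalitions of size one.
\end{definition}

Replacing lexicographic preference by stochastic dominance gives the weaker notions of \emph{ordinal efficiency} and \emph{weak (group) strategyproofness}.

\begin{definition}[Envy-freeness]
Agents $i$ and $j$ have the \emph{same type} if $d_i=d_j$ and membership of $v\ge0$ in $P$ depends on $v_i$ and $v_j$ only through $v_i+v_j$. An assignment $x$ is \emph{lexicographically envy-free among agents of the same type} if no such $i$ lexicographically prefers $x_j$ to $x_i$.
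\end{definition}

This notion of type includes that of \citet{Shende20}.

We use two standard facts \citep[see][]{Fujishige05}. Let $K$ be a polymatroid with rank function $\kappa$, and call $S$ \emph{tight} for $v\in K$ if $v(S)=\kappa(S)$. First, tight sets are closed under union and intersection. Second, for $p\in\mathbb R^E_+$,
\begin{equation}\label{eq:greedy}
g(p):=\max_{v\in K}p\cdot v=\int_0^\infty\kappa(\{p>\theta\})\,d\theta ,
\end{equation}
where $\{p>\theta\}=\{e:p_e>\theta\}$. Hence $v\in K$ maximizes $p\cdot v$ exactly when all sets $\{p>\theta\}$ with $\theta\ge0$ are tight for $v$.

\section{The Early Claim Rule}

Two kinds of misreport trouble the serial mechanisms. An agent who is indifferent between a contested and an uncontested object can ask for the contested one first and collect the other afterwards. An agent whose favorite object is in small supply can ask for her second choice first, if nobody else wants the favorite.

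We address the first problem by letting an agent draw on every object in her best available class at once. Indifference then costs her nothing. We will show that no misreport increases her total from that class, even counting what she collects later.

A misreport may still leave this total unchanged and improve a lower class. To address this second problem, we set aside a small reserve and pay a bonus on the objects an agent claims. The bonus shrinks rapidly from round to round, and the part falling in a given set is largest when she claims exactly that set.

\subsection{Mechanism}

Fix $\eps\in[0,\frac12]$. Let $Q=(1-\eps)P$, let $\beta$ be the smallest positive value of $\rho(\{e\})$, and put
\[
\bar d=\max_i d_i,\qquad M=(|E|+2)\,\bar d,\qquad \eta_t=\frac{\eps\beta}{n\,(3m^2)^t}.
\]

The mechanism makes promises. A \emph{promise} $(B,c)$ guarantees a total of $c$ on a set $B$ of pairs belonging to one agent. Different promises will concern disjoint sets. A \emph{realization} of a collection of promises is a vector $w\in Q$ with $w(B)=c$ for each promise and $w=0$ on all other pairs. The supply left at the start of round $t$ is
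\[
K_t=\{v\in\mathbb R_+^E: w+v\in Q\text{ for some realization $w$ of the promises made before round }t\}.
\]
A pair is \emph{available} if it is positive in some vector of $K_t$. The sets $K_t$ decrease, so a pair that is unavailable stays so.

Initially agent $i$ has remaining demand $r_i=d_i$. She is \emph{active} while $r_i>0$. Round $t=1,2,\dots$ has four steps.

\begin{enumerate}
\item \textbf{Claims.} Each active agent $i$ claims the set $A_i$ of her most preferred available pairs.

\item \textbf{Division.} Let $z$ be the unique solution of
\begin{equation}\label{eq:qp}
\max\ \sum_{e\in E}\Big(Mz_e-\tfrac12z_e^2\Big)\quad\text{s.t.}\quad z\in K_t,\quad z(A_i)\le r_i\ \ (i\text{ active}),\quad z=0\text{ outside }\textstyle\bigcup_i A_i .
\end{equation}
Agent $i$ is \emph{satisfied} if $z(A_i)=r_i$, and \emph{unsatisfied} otherwise.

\item \textbf{Promises.} Call a set $Y\subseteq E$ \emph{closed} if it is tight for $z$ in $K_t$, and contains $A_i$ whenever $i$ is unsatisfied or $z(A_i\cap Y)>0$. Let $X$ be the smallest closed set. If $A_i\subseteq X$, make the \emph{exact} promises $(\{e\},z_e)$ for $e\in A_i$. Otherwise make the \emph{flexible} promise $(A_i,r_i)$. Then reduce $r_i$ by $z(A_i)$.

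\item \textbf{Bonuses.} Each unsatisfied agent $i$ receives, on every pair of $A_i$, the bonus
\[
\min\big\{\eta_t\,(2m-|A_i|),\ r_i/|A_i|\big\}.
\]
Reduce $r_i$ by her total bonus. Bonuses come from the reserve and do not enter $K_{t+1}$.
\end{enumerate}

When no agent is active, let $y$ be the realization of all promises with the least Euclidean norm, and let $b$ be the vector of bonuses. The outcome is $x=y+b$. For $\eps=0$ there is no reserve and there are no bonuses.

\begin{example}\label{ex}
Two agents have unit demand. Objects $a$ and $b$ have capacity $\frac12$, and $c$ has capacity $1$. The preferences are $a\succ_1b\succ_1c\succ_1\emptyset$ and $b\succ_2c\succ_2a\succ_2\emptyset$.

Let $\eps=0$. In the first round, agent 1 takes all of $a$ and agent 2 takes all of $b$. They then share $c$. If agent 1 reports $b\succ a\succ c\succ\emptyset$, she gets half of the supply of $b$ in the first round and all of $a$ in the second. She loses nothing of $a$ and gains on $b$.

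Now let $\eps>0$ be small. She receives $\frac{1-\eps}2+7\eta_1$ of $a$ by telling the truth, and only $\frac{1-\eps}2+7\eta_2$ by this misreport.
\end{example}

\subsection{Properties}

We begin by checking that the rule is well defined.

\begin{proposition}\label{prop:basic}
Every $K_t$ is a polymatroid. The rule stops within $m$ rounds, produces a feasible assignment, and is symmetric.
\end{proposition}

\begin{proof}
Suppose the earlier promises $(B_j,c_j)$ have a realization. By Rado's theorem for polymatroids \citep{McDiarmid75}, a vector $v\ge0$ lies in $K_t$ if and only if
\[
v(S)+\sum_{j\in J}c_j\le(1-\eps)\,\rho\Big(S\cup\bigcup_{j\in J}B_j\Big)\qquad\text{for all }S\text{ and }J.
\]
Thus $K_t$ has rank function
\[
\kappa_t(S)=\min_J\Big[(1-\eps)\,\rho\Big(S\cup\bigcup_{j\in J}B_j\Big)-\sum_{j\in J}c_j\Big].
\]
This function vanishes on the empty set and is monotone. It is submodular because it is a partial minimum of a submodular function.

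Null pairs are always available, so every claim is nonempty. The set $X$ exists by Lemma~\ref{lem:prices} below. An agent with $A_i\not\subseteq X$ is satisfied, so $z$ fulfills all new promises, and the enlarged collection again has a realization.

The tight set $X$ is used up by exact promises, so its pairs are unavailable afterwards. An agent who stays active has $A_i\subseteq X$. Hence her successive claims are disjoint, and there are at most $m$ rounds.

By construction $x_i(O)=d_i$. An agent's total bonus in round $t$ is at most $m^2\eta_t$, so $b(E)\le\eps\beta$. Bonuses are paid only on pairs with $\rho(\{e\})\ge\beta$. Therefore $b\in\eps P$ and $x\in P$. Finally, $z$, $X$ and $y$ are uniquely determined without reference to labels, which gives symmetry.
\end{proof}

The next lemma describes a round in terms of prices.

\begin{lemma}\label{lem:prices}
The smallest closed set $X$ exists. There are prices $\pi\ge0$, positive exactly on $X$, and numbers $\mu_i\ge0$ such that:
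\begin{enumerate}
\item[(a)] every set $\{\pi>\theta\}$ with $\theta\ge0$ is tight for $z$;
\item[(b)] if $A_i\not\subseteq X$, then $i$ is satisfied and $z(A_i\cap X)=0$;
\item[(c)] if $A_i\subseteq X$, then $z_e=(M-\pi_e-\mu_i)^+$ for $e\in A_i$, and $\mu_i=0$ if $i$ is unsatisfied.
\end{enumerate}
\end{lemma}

\begin{proof}
Take Karush--Kuhn--Tucker multipliers $\nu_S$ for the constraints $z(S)\le\kappa_t(S)$ and $\mu_i$ for $z(A_i)\le r_i$. Put $p=\sum_S\nu_S\one_S$. Only tight sets have $\nu_S>0$, so $z$ maximizes $p\cdot v$ over $K_t$, and all sets $\{p>\theta\}$ with $\theta\ge0$ are tight. Moreover, $z_e=(M-p_e-\mu_i)^+$ on $A_i$, with $\mu_i=0$ if $i$ is unsatisfied.

There are $|E|$ prices, so for some $k\in\{1,\dots,|E|+1\}$ none lies in $((k-1)\bar d,k\bar d\,]$. We claim that the tight set $Y=\{p>k\bar d\}$ is closed. If $i$ is unsatisfied and $e\in A_i$, then $M-p_e\le z_e<\bar d$, so $e\in Y$. Suppose instead that $z_e>0$ for some $e\in A_i\cap Y$, and that there is $f\in A_i\setminus Y$. Then $z_f\ge z_e+p_e-p_f>\bar d\ge r_i$, which is impossible.

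An intersection of closed sets is closed. So $X$ exists and $X\subseteq Y$. Let $\pi=p$ on $X$ and $\pi=0$ elsewhere. Then $\{\pi>\theta\}=X\cap\{p>\theta\}$ is tight. Part (b) holds because $X$ is closed, and part (c) was shown above.
\end{proof}

Whatever happens to the other prices, the pairs whose prices fall cannot be supplied in a larger total amount.

\begin{lemma}\label{lem:supply}
Let $K$ be a polymatroid and $p,p'\ge0$. Suppose $v$ maximizes $p\cdot v$ over $K$, and $v'$ maximizes $p'\cdot v'$ over $K$. Then $v'(S)\le v(S)$ for $S=\{e:p'_e<p_e\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:greedy}, the function $g$ satisfies $g(s)+g(s')\ge g(s\vee s')+g(s\wedge s')$ and $g(s+\delta\one)=g(s)+\delta\kappa(E)$ for nonnegative arguments. Let $h=p\wedge p'$, and choose $\delta>0$ with $\delta\le p_e-p'_e$ on $S$. Then
\begin{align*}
\delta\,v'(S)&\le g(p'+\delta\one_S)-g(p')\\
&\le g(h+\delta\one_S)-g(h)\\
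&\le g(p)-g(p-\delta\one_S)\\
&\le\delta\,v(S).
\end{align*}
The first and last inequalities follow from the optimality of $v'$ and $v$. The second is submodularity applied to $p'$ and $h+\delta\one_S$, whose join is $p'+\delta\one_S$ and whose meet is $h$. The third is submodularity applied to $p$ and $h+\delta\one$, whose join is $p-\delta\one_S+\delta\one$ and whose meet is $h+\delta\one_S$.
\end{proof}

Fix a run and a round $t$. The \emph{continuation} from round $t$ is the vector $w$ obtained from $y$ by setting to zero all pairs claimed before round $t$. It records everything promised in round $t$ or later, and $w\in K_t$. Exact promises give $w\ge z$ on $X$. Since $X$ is tight,
\begin{equation}\label{eq:cont}
w=z\quad\text{on }X.
\end{equation}

\begin{lemma}\label{lem:key}
Consider two runs that start round $t$ with the same $K_t$ and the same remaining demands. Use primes for the second run. Let $D$ be a set of active agents who are unsatisfied in the first run, and suppose $A'_j=A_j$ for every active $j\notin D$. Then the continuation $w'$ of the second run satisfies
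\[
\sum_{i\in D}w'(A_i)\le\sum_{i\in D}z(A_i).
\]
\end{lemma}

\begin{proof}
Let $S=\{e:\pi'_e<\pi_e\}$, a subset of $X$. By Lemma~\ref{lem:prices}(a), $z$ maximizes $\pi\cdot v$ over $K_t$. By the same lemma and \eqref{eq:cont}, $w'$ maximizes $\pi'\cdot v$ over $K_t$. Lemma~\ref{lem:supply} gives
\begin{equation}\label{eq:total}
w'(S)\le z(S).
\end{equation}

We claim that $w'(A_j\cap S)\ge z(A_j\cap S)$ for every active $j\notin D$. There are three cases.

\emph{Case 1: $A_j\not\subseteq X$.} The right side is zero by Lemma~\ref{lem:prices}(b).

\emph{Case 2: $A_j\subseteq X$ and $A_j\not\subseteq X'$.} In the second run, $j$ has a flexible promise of $r_j$. By \eqref{eq:cont} and Lemma~\ref{lem:prices}(b), none of it is realized in $X'$. Since $A_j\setminus X'\subseteq S$, the left side equals $r_j$.

\emph{Case 3: $A_j\subseteq X\cap X'$.} Here $w'=z'$ on $A_j$, and Lemma~\ref{lem:prices}(c) applies in both runs. If $\mu'_j\le\mu_j$, then $z'_e\ge z_e$ on $A_j\cap S$. If $\mu'_j>\mu_j$, then $j$ is satisfied in the second run and $z'_e\le z_e$ on $A_j\setminus S$. In that case
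\[
z'(A_j\cap S)=r_j-z'(A_j\setminus S)\ge z(A_j)-z(A_j\setminus S)=z(A_j\cap S).
\]

This proves the claim. Because $z$ is supported on the claims of the first run, subtracting from \eqref{eq:total} yields
\[
\sum_{i\in D}w'(A_i\cap S)\le\sum_{i\in D}z(A_i\cap S).
\]

It remains to consider $i\in D$ and $e\in A_i\setminus S$. Agent $i$ is unsatisfied in the first run, so $A_i\subseteq X$ and $\mu_i=0$. Then $\pi'_e\ge\pi_e>0$, so $e\in X'$. Whether or not $i$ claims $e$ in the second run,
\[
w'_e=z'_e\le(M-\pi'_e)^+\le(M-\pi_e)^+=z_e .
\]
Adding these inequalities completes the proof.
\end{proof}

The last lemma records what we need about bonuses.

\begin{lemma}\label{lem:bonus}
Let $\eps>0$, and let $A$ be a nonempty set of objects. An agent whose claim in round $t$ is a set of objects other than $A$ receives, on $A$ and from round $t$ on, a total bonus strictly smaller than $\eta_t|A|(2m-|A|)$.
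\end{lemma}

\begin{proof}
Let $A'$ be her claim, and write $a=|A|$, $a'=|A'|$ and $c=|A\cap A'|$. If $a'>a$, then $c(2m-a')<a(2m-a)$. If $a'\le a$, then $c<a$, and so $c(2m-a')\le c(2m-c)<a(2m-a)$. These are integers, so her bonus on $A$ in round $t$ falls short of the bound by at least $\eta_t$. Her later bonuses total at most $m^2\sum_{s>t}\eta_s<\eta_t$.
\end{proof}

We now prove the three main properties.

\begin{theorem}\label{thm:eff}
For every $\eps\in[0,\frac12]$, the outcome of the Early Claim Rule is $\eps$-efficient.
\end{theorem}

\begin{proof}
Let $T$ be the number of rounds, and let $Z_s$ be the set of pairs unavailable at the start of round $s$. Thus $Z_1\subseteq\dots\subseteq Z_T$.

Take $w^s$ in the relative interior of the polytope of realizations of the promises made before round $s$. The largest set that is tight for $w^s$ in $Q$ is tight for every such realization, so its pairs are unavailable. Every pair outside it can be increased at $w^s$, and so is available. This set is therefore $Z_s$, and
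\begin{equation}\label{eq:tight}
x(Z_s)\ge y(Z_s)=(1-\eps)\rho(Z_s).
\end{equation}

Let $c_e$ be the number of rounds $s$ with $e\in Z_s$. We claim that if $e$ and $f$ are pairs of agent $i$ and $x_e>0$, then
\begin{equation}\label{eq:frontier}
f\succ_i e\ \Rightarrow\ c_f>c_e,\qquad\qquad f\sim_i e\ \Rightarrow\ c_f\ge c_e .
\end{equation}
Let $t$ be the round in which $i$ claimed $e$, and let $A_i$ and $X$ refer to that round. If $f\succ_i e$, then $f\in Z_t$ and $e\notin Z_t$, which proves the first implication.

For the second, let $f\sim_i e$ and $e\in Z_s$, so that $s>t$. We show that $f\in Z_s$. This is immediate if $f\notin A_i$ or $A_i\subseteq X$. Otherwise $e$ and $f$ belong to one flexible promise, and $y_e>0$, so $w^s_e>0$. If $f\notin Z_s$, a small amount of $w^s$ could be moved from $e$ to $f$. This would give a realization for which $Z_s$ is not tight, a contradiction.

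Lower the bound of each $Z_s$ to $x(Z_s)$, which is permitted by \eqref{eq:tight}. Suppose an assignment $x'$ satisfies the new bounds, is lexicographically at least as good as $x$ for everyone, and is better for someone. For $H>1$, define prices $p_e=H^{c_e}$. The vector $p$ is a nonnegative combination of $\one$ and the vectors $\one_{Z_s}$. Hence $p\cdot x'\le p\cdot x$.

On the other hand, \eqref{eq:frontier} says that within each class, $x_i$ uses only the cheapest pairs. So on every class where the totals of $x'_i$ and $x_i$ agree, $x'_i$ costs at least as much. Suppose the totals first differ at class $C$, where $x'_i$ has $\delta>0$ more. Let $H^c$ be the lowest price in $C$. On $C$, the row $x'_i$ costs at least $\delta H^c$ more than $x_i$. By \eqref{eq:frontier}, everything that $x_i$ holds in worse classes costs at most $d_iH^{c-1}$ in total. For large $H$ it follows that $p\cdot x'>p\cdot x$, a contradiction.
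\end{proof}

\begin{theorem}\label{thm:sp}
For every $\eps\in(0,\frac12]$, the Early Claim Rule is lexicographically group strategyproof.
\end{theorem}

\begin{proof}
Compare the truthful run with the run in which a coalition misreports, using primes for the latter. If all claims agree, the outcomes agree. Otherwise, let $t$ be the first round in which claims differ. Let $D$ be the set of agents with $A'_i\ne A_i$ in that round. It is a nonempty subset of the coalition.

Each $i\in D$ is still active, so her earlier promises are exact. These promises and her earlier bonuses are the same in both runs. From round $t$ on, she receives nothing from unavailable pairs. These include all pairs better than those in $A_i$, and all other pairs in the same class as $A_i$. So she is lexicographically worse off whenever she receives less from $A_i$.

Suppose some $i\in D$ becomes inactive in round $t$ of the truthful run. Then she obtains her whole remaining demand from $A_i$, and the misreport cannot make her better off.

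Otherwise, every $i\in D$ is unsatisfied in the truthful run and receives the full bonus. Her total from $A_i$ is $z(A_i)+\eta_t|A_i|(2m-|A_i|)$. In the other run, her total from $A_i$ is $w'(A_i)$ plus her bonuses on $A_i$. By Lemmas~\ref{lem:key} and~\ref{lem:bonus}, the sum of these totals over $D$ is strictly smaller under the misreport. Hence some member of $D$ is strictly worse off.
\end{proof}

\begin{theorem}\label{thm:ef}
For every $\eps\in(0,\frac12]$, the Early Claim Rule is lexicographically envy-free among agents of the same type.
\end{theorem}

\begin{proof}
Let $i$ and $j$ have the same type. Membership in $K_t$ depends on their rows only through the sum, so the same objects are available to both. As long as they claim the same objects, uniqueness of $z$ and $X$ gives them the same promises and bonuses. If their claims never differ, they have equal totals in every class of $i$.

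Otherwise, let $t$ be the first round in which their claims differ, and let $A$ be the set of objects that $i$ claims. From then on, neither agent receives an object that $i$ prefers to those in $A$, or any other object of the same class. If $i$ becomes inactive in round $t$, she gets her whole remaining demand from $A$ and does not envy $j$.

So suppose $i$ stays active. Then she is unsatisfied, $A_i\subseteq X$, and she receives the full bonus. Let $w$ be the continuation from round $t$ and let $o\in A$. We show that $w_{j,o}\le z_{i,o}$.

If $(j,o)\notin X$, then $w_{j,o}=0$. Indeed, moving mass from $(j,o)$ to $(i,o)$ keeps $w$ in $K_t$, and $X$ is already tight for $w$. If $(j,o)\in X$, then $w_{j,o}=z_{j,o}$ by \eqref{eq:cont}. Here $z_{j,o}\le z_{i,o}$, since otherwise moving a little mass from $(j,o)$ to $(i,o)$ would improve the objective in \eqref{eq:qp}.

Together with Lemma~\ref{lem:bonus}, this shows that $j$ receives strictly less of $A$ than $i$ does.
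\end{proof}

Without bonuses, the same arguments give a weak inequality. We use it in Section~\ref{sec:app}.

\begin{corollary}\label{cor:zero}
Let $\eps=0$, and let $\succeq'$ share its $k-1$ best classes with $\succeq_i$. Consider either the allocation that $i$ obtains by reporting $\succeq'$, or the allocation of an agent of the same type whose preference is $\succeq'$. Compared with the truthful allocation of $i$, it has the same totals on her $k-1$ best classes and no larger total on her $k$th class.
\end{corollary}

\begin{proof}
If the claims never differ, all class totals agree. At the first round in which they differ, the best available class of $i$ has some index $l\ge k$. The proofs of Theorems~\ref{thm:sp} and~\ref{thm:ef}, with the bonuses omitted, give equal totals on the classes before $l$ and no larger total on class $l$.
\end{proof}

No mechanism can achieve these guarantees without a reserve, even if envy-freeness and group incentives are dropped. The next proof builds on the manipulation in Example~\ref{ex}, versions of which appear in \citet{SV15} and \citet{AK17}.

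\begin{theorem}\label{thm:imp}
Let there be two agents with unit demand, and objects $a,b,c$ with capacities $\frac12,\frac12,1$. No mechanism is ordinally efficient, is weakly strategyproof, and gives equal allocations to agents with equal preferences.
\end{theorem}

\begin{proof}
Suppose such a mechanism exists. We use only preferences that rank $\emptyset$ strictly last. Efficiency then implies that $a$, $b$ and $c$ are fully assigned and that nobody receives $\emptyset$. An agent who does not hold all of $a$ must hold some of $c$. Considering an exchange of $a$ for $c$, we obtain:
\begin{quote}
$(*)$ If $a\succeq_i c$ and $c\succeq_j a$ for the other agent $j$, with one comparison strict, then $i$ holds all of $a$.
\end{quote}
Consider the four preferences
\[
L:\ b\succ c\succ a,\qquad I:\ b\succ a\sim c,\qquad F:\ a\succ b\succ c,\qquad G:\ b\succ a\succ c .
\]
Let $\phi(\cdot,\cdot)$ be the amount of $b$ given to agent 1. We claim that
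\[
\tfrac14=\phi(L,L)\le\phi(I,L)\le\phi(F,L)\le\phi(F,I)\le\phi(F,G).
\]
The equality follows from equal treatment. The four inequalities hold for the following reasons.
\begin{enumerate}
\item Agent 1 with preference $I$ cares only about $b$, and she could report $L$.
\item By $(*)$, agent 1 holds all of $a$ at both $(I,L)$ and $(F,L)$. With preference $F$, she must therefore not obtain more of $b$ by reporting $I$.
\item By $(*)$, agent 2 holds none of $a$ at either $(F,L)$ or $(F,I)$. With preference $L$, she must therefore not obtain more of $b$ by reporting $I$.
\item Agent 2 with preference $I$ cares only about $b$, and she could report $G$.
\end{enumerate}
So agent 1 holds some of $b$ at $(F,G)$. The same argument, with the roles of the two agents and of $a$ and $b$ exchanged, shows that agent 2 holds some of $a$ at $(F,G)$. Both would gain by trading, which contradicts ordinal efficiency.
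\end{proof}

\subsection{Computational Complexity}

Suppose the constraints are rational quotas on a family of subsets of $E$, any two of which are nested or disjoint. After adding variables for the realization of earlier promises, \eqref{eq:qp} is a convex quadratic program of polynomial size. The same holds for the final choice of $y$. Such programs can be solved exactly in polynomial time \citep{KTK80}.

To find $X$, start with the claims of the unsatisfied agents. Repeatedly add the smallest tight set containing each pair already included, and the claim of each agent who holds a positive amount of an included pair. The smallest tight set containing $e$ consists of $e$ and those $f$ for which $z+\alpha(\one_{\{e\}}-\one_{\{f\}})\in K_t$ for some $\alpha>0$. Each such test is a linear program.

All constraint matrices and Hessians have entries in $\{0,\pm1\}$. Each round therefore multiplies the common denominator of the data by an integer with polynomially many bits. Since there are at most $m$ rounds, the rule runs in time polynomial in the size of the input and of $\eps$.

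\subsection{Implementability}

If $\rho$ and the demands are integral, the feasible assignments form a face of the intersection of two integral polymatroids. By the theorem of \citet{Edmonds70}, the outcome is then a lottery over feasible deterministic assignments. The reserve changes the probabilities, and no quota is violated ex post.

\section{Applications}\label{sec:app}

\subsection{Unconstrained Object Allocation}

Let all demands be one, and let the only constraints be integer capacities $q_o\ge1$. All agents then have the same type. In the proof of Theorem~\ref{thm:eff}, each $Z_s$ consists of all pairs involving some set of objects, each filled to at least $(1-\eps)q_o$. The outcome is therefore efficient for capacities $q'_o\in[(1-\eps)q_o,q_o]$. It admits no improving trade, and each overdemanded object loses at most an $\eps$ fraction of its capacity.

Sometimes nobody may be left unassigned. The reserve can then be spent on a lottery, at the cost of the guarantee for coalitions.

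\begin{theorem}\label{thm:classic}
Suppose there is no null object, $q(O)\ge n\ge2$, and $\eps\in(0,1)$. There is a symmetric, lexicographically strategyproof and lexicographically envy-free mechanism whose outcome is always $(1-\eps)x+\eps\tilde x$, where $x$ is efficient and $\tilde x$ is feasible.
\end{theorem}

\begin{proof}
Append a null object at the bottom of every preference, and let $x$ be the outcome of the Early Claim Rule without reserve. By Theorem~\ref{thm:eff}, $x$ is efficient, so it does not use the null object.

For a preference $\succeq$ with classes $C_1,C_2,\dots$, let $W_k=\bigcup_{l\ge k}C_l$, and put
\[
h_k=\one_{C_k}-\frac{|C_k|}{|W_k|}\one_{W_k}.
\]
Let $s_k=h_k/\|h_k\|_2$, with $s_k=0$ for the last class. Define
\[
v(\succeq)=\sum_k\delta^ks_k,\qquad \tilde x_i=\frac{q}{q(O)}+v(\succeq_i)-\frac1n\sum_{j}v(\succeq_j).
\]
The coordinates of each $v(\succeq)$ sum to zero, so $\tilde x$ is feasible for small $\delta>0$.

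Let $\succeq'$ first differ from $\succeq_i$ at class $k$. The vectors $v(\succeq_i)$ and $v(\succeq')$ have the same terms before index $k$, and their remaining terms are supported on $W_k$. So they have equal totals on each of $C_1,\dots,C_{k-1}$.

If $C_k$ is not the last class of $i$, the Cauchy--Schwarz inequality gives
\[
s'_k(C_k)=s'_k\cdot h_k<\|h_k\|_2=s_k(C_k),
\]
because $s'_k$ is either zero or a unit vector different from $s_k$. The later terms are $O(\delta^{k+1})$. There are finitely many preferences, so one sufficiently small $\delta$ makes the total of $v(\succeq_i)$ on $C_k$ strictly larger than that of $v(\succeq')$ in all cases.

Now combine this with Corollary~\ref{cor:zero}. Reporting $\succeq'$ leaves the totals of $i$ on $C_1,\dots,C_{k-1}$ unchanged. It strictly lowers her total on $C_k$, unless $C_k$ is her last class, in which case all totals are unchanged. The same comparison applies to the allocation of another agent whose preference is $\succeq'$.
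\end{proof}

Integer capacities also allow exact efficiency for preferences with three classes, such as favorite, acceptable and unacceptable objects. Random priority is not ordinally efficient on this domain \citep{BM01}.

\begin{theorem}\label{thm:three}
There is a symmetric and efficient mechanism on the full preference domain under which no misreport lexicographically improves an agent's totals on her two best classes. In particular, it is lexicographically strategyproof for every agent whose truthful allocation lies within her three best classes.
\end{theorem}

\begin{proof}
Run the rule with $\eps=0$, replacing the first round by the egalitarian solution of \citet{BM04}. Here $A_j$ denotes the best class of $j$, viewed as a set of objects. Among vectors $z\ge0$ that respect capacities and give each $j$ a total $u_j\le1$ from $A_j$ only, maximize $\sum_j\log u_j$. Choose the optimal $z$ of least norm.

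Let $p_o$ be the multiplier of the capacity of $o$, and define the \emph{level} $\ell(o)=\min\{1,1/p_o\}$. The optimality conditions give three facts:
\begin{itemize}
\item $u_j=\max_{o\in A_j}\ell(o)$;
\item agent $j$ holds only objects of level $u_j$;
\item every object in $X=\{\ell<1\}$ is fully allocated.
\end{itemize}
Thus $X$ is the union of the classes $A_j$ with $u_j<1$. Give these agents exact promises, give the others flexible promises, and continue with round 2. The mechanism is symmetric. The proof of Theorem~\ref{thm:eff} applies unchanged, so it is efficient.

Let agent $i$ misreport, and use primes for that run. Write $A=A_i$ and $u=u_i$. We may assume $u<1$, since otherwise she already receives her best class for sure. Note that $A\subseteq\{\ell\le u\}$. Any agent who holds part of $\{\ell\le u\}$ in $z$ has total at most $u$, and her whole best class lies in that set.

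\emph{Step 1: under the misreport, $i$ receives nothing from $A\setminus X'$.} Let $L=\{\ell\le u\}\setminus X'$, and let $J$ be the set of other agents who hold part of $L$ in $z$. Then $q(L)\le u(|J|+1)$, so $q(L)\le|J|$ by integrality. In the second run, each member of $J$ has a flexible promise of one unit, which must be realized in $L$. Nothing of $L$ remains for $i$. Since $X'$ is exhausted in the first round, her final total on $A$ is at most $z'_i(A)$.

\emph{Step 2: if $u'_i>u$, then $z'_i(A)<u$.} Now let $L=\{o:\ell(o)\le u<\ell'(o)\}$. Then $z'_i(A)\le z'_i(L)$, so we may assume $L$ is nonempty. Let $J$ be the set of other agents who hold part of $L$ in $z$. We have $1\le q(L)\le u(|J|+1)$, so $J$ is nonempty. In $z'$, each member of $J$ holds more than $u$, all of it in $L$. Hence $z'_i(L)<q(L)-u|J|\le u$.

By these two steps, $i$ loses on her best class unless $u'_i=u$ and $z'_i$ is supported on $A$. Assume both conditions from now on.

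\emph{Step 3: the two runs start round 2 with the same supply and demands.} Suppose $\theta=\ell'(o)<\ell(o)$ for some $o$. Let $L=\{o':\ell'(o')\le\theta<\ell(o')\}$, and let $J$ be the nonempty set of agents who hold part of $L$ in $z'$. Then $q(L)\le\theta|J|$. Agent $i$ is not in $J$, because the objects she holds satisfy $\ell\le u=\ell'$. In $z$, every member of $J$ holds more than $\theta$, all of it in $L$. This is a contradiction, so $\ell'\ge\ell$.

It follows that $u'_j\ge u_j$ for all $j$. But $z'$ is feasible for the truthful problem, so optimality gives $u'_j=u_j$ for all $j$. Also $X'\subseteq X$, and both sets have total capacity $\sum_{j:u_j<1}u_j$. Thus $X'=X$, which proves the step.

In both runs, $i$ has so far received only objects of $A$, and $A$ is exhausted. If none of her second class is available, she receives none of it in either run. Otherwise she truthfully claims its available part in round 2. Either she is satisfied, or Lemma~\ref{lem:key} with $D=\{i\}$ shows that the misreport gives her no more of it.
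\end{proof}

\subsection{Nested Quotas}

Upper quotas on nested or disjoint sets of pairs define a polymatroid. Our results therefore cover object capacities, regional caps, eligibility restrictions, and caps on groups of agents at an object, whenever these form a single hierarchy. For such constraints, the Early Claim Rule adds an incentive guarantee that the mechanism of \citet{Shende20} lacks. The cost is the reserve and a lexicographic form of envy-freeness. We do not cover floor constraints or complementarities between objects.

\subsection{Multi-Unit Demand}

Theorems~\ref{thm:eff}--\ref{thm:ef} allow arbitrary demands, as in \citet{Kojima09}. A limit of one copy of each object per agent is a quota on a single pair and can be included.

Doubling all quantities in Theorem~\ref{thm:imp} gives two agents who each demand two of four objects, where $c$ is replaced by two tied objects. Hence, with ties and multi-unit demand, ordinal efficiency, weak strategyproofness and equal treatment of equals are incompatible. With any positive reserve in place of exact efficiency, they are compatible.

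\end{document}
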